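\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremheaderfont{\scshape}
\theorembodyfont{\normalfont\slshape}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newenvironment{proof}{\noindent\underline{Proof}:}{\hfill$\Box$\par\medskip}
\renewcommand{\theenumi}{{\rm(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\prism}{\overline{C_6}}
\newcommand{\pete}{\mathbb{P}}

\begin{document}
\title{On the Conformal Minors of\\Nonsolid Matching Covered Graphs:\\
  A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A matching covered graph is {\em solid} if each cut whose two
  contractions are matching covered meets every perfect matching in
  exactly one edge. Lucchesi, Carvalho, Kothari and Murty~\cite{lckm}
  proved that every nonsolid matching covered graph has the triangular
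  prism $\prism$, the bicorn, the tricorn or the Petersen graph as a
  conformal minor. Their argument rests on the theory of robust cuts,
  removable edges and ear decompositions.

  \smallskip

  In this paper we give a short proof that quotes only three classical
  results: Edmonds' description of the perfect matching polytope, the
  half-integrality of fractional perfect matchings, and Kotzig's
  theorem on unique perfect matchings. The main step takes a weighted
  average of one perfect matching and one half-integral fractional
  perfect matching. It shows that a smallest counterexample consists
  of two odd cycles joined by a perfect matching.
\end{abstract}

\tableofcontents

\section{Background and Preliminaries}

\subsection{Separating Cuts and Solid Graphs}

Our graphs may have multiple edges but have no loops. A connected
graph with at least one edge is {\em matching covered} if each of its
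edges lies in a perfect matching.

Let $G$ be matching covered. By a {\em cut} we always mean the set
$C=\partial(X)$ of edges between a set $X$ of {\em odd} cardinality
and its complement $\overline{X}$. These two sets are the {\em shores}
of $C$, and $C$ is {\em trivial} if one of them is a singleton.
Shrinking one shore to a vertex gives the {\em $C$-contractions} $G/X$
and $G/\overline{X}$. The cut is {\em separating} if both are matching
covered, and {\em tight} if every perfect matching has exactly one
edge in it. The graph $G$ is {\em solid} if all its separating cuts
are tight. It is a {\em brick} if it is nonbipartite and all its tight
cuts are trivial.

The perfect matchings of $G$ with exactly one edge in $C$ are the
unions of two perfect matchings, one from each $C$-contraction, that
use the same edge of $C$. Hence {\em $C$ is separating if and only if
every edge of $G$ lies in a perfect matching with exactly one edge
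in~$C$}.

\subsection{Conformal Minors and the Four Basic Bricks}

Replacing the edges of a graph $J$ by internally disjoint paths of odd
length gives a {\em bi-subdivision} of $J$. When $J$ is cubic, we call
the vertices of degree three its {\em branch vertices}. A subgraph $H$
of $G$ is {\em conformal} if $G-V(H)$ has a perfect matching, and $J$
is a {\em conformal minor} of $G$ if some conformal subgraph of $G$ is
a bi-subdivision of $J$.

A matching $N$ of $J$ yields a matching of any bi-subdivision that
covers all the new vertices: take alternate edges on each path,
including its end edges precisely when the path replaces an edge of
$N$. It follows that the conformal minor relation is transitive.

The {\em basic bricks} are the following four cubic graphs. We write
paths and cycles as strings of vertices.
\begin{center}
  \begin{tabular}{l|l|l}
    graph & disjoint cycles & other edges\\ \hline
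    triangular prism $\prism$ & $012,\ 345$ & $03,\ 14,\ 25$\\
    bicorn & $012,\ 567$ & $07,\ 13,\ 24,\ 34,\ 35,\ 46$\\
    tricorn & $123,\ 456,\ 789$ & $01,\ 04,\ 07,\ 35,\ 68,\ 92$\\
    Petersen graph $\pete$ & $01234,\ 57968$ & $05,\ 16,\ 27,\ 38,\ 49$
  \end{tabular}
\end{center}
The graphs $\prism$ and $\pete$ are vertex-transitive. The bicorn has
the automorphisms $(12)(34)(56)$ and $(07)(15)(26)$, and the tricorn
has the automorphisms $(147)(258)(369)$ and $(23)(47)(59)(68)$.

\subsection{Earlier Work}

The Main Theorem of Lucchesi, Carvalho, Kothari and
Murty~\cite[Theorem~2.1]{lckm} says that some basic brick is a
conformal minor of any given nonsolid matching covered graph. Their
proof starts from the deep theorem of Carvalho, Lucchesi and
Murty~\cite{clm02,clm02a} on the existence of $3$-robust cuts. It then
determines the two contractions of such a cut. This takes ear
decompositions, results on removable classes in bricks and braces, a
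lemma on odd wheels derived from~\cite{clm12}, and a case analysis.
The reduction to bricks uses a theorem of Kothari and
Murty~\cite{komu16}. Abdi and Silina~\cite{absi} have since found a
polyhedral proof of a variant of the theorem on $3$-robust cuts, which
shortens the first of these ingredients but leaves the others. The
proof given here needs none of them.

Several of our ideas come from elsewhere. The link between solidity
and the perfect matching polytope is due to Carvalho, Lucchesi and
Murty~\cite{clm04}. Separating cuts that define facets are the main
tool of~\cite{absi}, which also contains a version of
Lemma~\ref{lem:glue}. Lemmas~\ref{lem:three} and~\ref{lem:lift} are
forms of the $\Theta$--$K_4$ Theorem and the $K_4$-decoration Theorem
of Kothari, Lee, Lucchesi and Nunes da Silva~\cite{klls}, and
Lemma~\ref{lem:cycles} is a small special case of a theorem of Campos
and Lucchesi~\cite{calu00}. We prove each of these lemmas directly. To
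our knowledge the averaging argument of Lemma~\ref{lem:key} is new. It
is this argument that replaces the theory listed above.

\subsection{Three Classical Theorems}

For $w\in\mathbb{R}^{E(G)}$ and $F\subseteq E(G)$, put
$w(F):=\sum_{e\in F}w(e)$. The vector $w$ is a {\em fractional perfect
matching} if it is nonnegative and satisfies the {\em degree
equations} $w(\partial(v))=1$, $v\in V(G)$. The {\em perfect matching
polytope} $P(G)$ is the convex hull of the incidence vectors $\chi^M$
of the perfect matchings $M$ of $G$.

An {\em extreme factor} of $G$ is a spanning subgraph $S$ each of
whose components is a single edge or an odd cycle. Let $y^S$ be the
fractional perfect matching that is $1$ on the single edges, $1/2$ on
the cycles and $0$ elsewhere. The following theorems are textbook
results; see~\cite{lopl86}.

\begin{thm}[Edmonds \cite{edmo65}]\label{thm:edmonds}
  The polytope $P(G)$ consists of the fractional perfect matchings $w$
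  such that $w(C)\ge 1$ for every cut $C$.
\end{thm}

\begin{thm}[Balinski \cite{bali65}]\label{thm:balinski}
  Every fractional perfect matching is a convex combination of the
  vectors $y^S$ of extreme factors $S$.
\end{thm}

\begin{thm}[Kotzig \cite{kotz59}]\label{thm:kotzig}
  If a nonnull graph has exactly one perfect matching, then some edge
  of that matching lies in no cycle.
\end{thm}

\subsection{The Polytope of a Solid Graph}

Let $G$ be matching covered and let $P:=P(G)$. For a cut $C$, let
$P_C$ be the face $\{w\in P: w(C)=1\}$. Then $C$ is tight if and only
if $P_C=P$. It is separating if and only if $P_C$ contains a {\em
positive} vector, that is, one with all entries positive. For a
polytope $R$, let $R^+$ denote the set of nonnegative vectors in the
affine hull of $R$.

\begin{lem}\label{lem:facet}
  \begin{enumerate}
  \item If $G$ is solid, then $P^+=P$.
  \item If $G$ is nonsolid, then it has a separating cut $C$ such that
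    $P_C$ is a facet of $P$ and $z(C)<1$ for some $z\in P^+$.
  \end{enumerate}
\end{lem}
\begin{proof}
  A facet with no positive vector lies, by convexity, in a hyperplane
  $w(e)=0$. As $P$ does not lie in this hyperplane, the facet is
  defined by $w(e)\ge0$. A facet with a positive vector is, by
  Theorem~\ref{thm:edmonds}, of the form $P_C$, and then $C$ is
  separating but not tight. If $G$ is solid, all facets are therefore
  of the first kind, and (i) follows.

  If $G$ is nonsolid, then some proper face, and hence some facet,
  contains a positive vector $w$. This facet is $P_C$ for a separating
  cut $C$, and some perfect matching $M$ has $|M\cap C|>1$. Take
  $z:=w+\varepsilon(w-\chi^M)$ for a small $\varepsilon>0$.
\end{proof}

\begin{lem}\label{lem:glue}
  If $C$ is a separating cut whose contractions $G_1$ and $G_2$ are
  both solid, then $P_C^+=P_C$.
\end{lem}
\begin{proof}
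  Let $w\in P_C^+$. Restriction to $E(G_i)$ maps $P_C$ into $P(G_i)$,
  so it maps $w$ into $P(G_i)^+$, which equals $P(G_i)$ by
  Lemma~\ref{lem:facet}(i). Write the two restrictions of $w$ as
  convex combinations $\sum\alpha_M\chi^M$ and $\sum\beta_N\chi^N$ of
  perfect matchings of $G_1$ and $G_2$. In each of them, the matchings
  that contain a given edge $e\in C$ have total weight $w(e)$. Hence
  \[
    w=\sum_{e\in C,\ w(e)>0}\ \ \sum_{M\ni e,\ N\ni e}
    \frac{\alpha_M\beta_N}{w(e)}\,\chi^{M\cup N}\ \in\ P_C .
  \]
\end{proof}

\subsection{Lifting Conformal Minors}

Let $\Theta$ be the graph with two vertices and three edges. The
argument with chords in the next proof is a known one;
see~\cite{bogd17}.

\begin{lem}\label{lem:three}
  Any three edges $e_1,e_2,e_3$ at a vertex $v$ of a matching covered
  graph lie in a conformal bi-subdivision of $\Theta$ or of $K_4$.
\end{lem}
\begin{proof}
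  Choose perfect matchings $M_i\ni e_i$ whose union is as small as
  possible, and let $H$ be the component of the union that contains
  $v$. It is conformal, and its degrees are two or three. Leave a
  vertex of degree three by its $M_i$-edge and continue through
  vertices of degree two. The edges traversed lie alternately in $M_i$
  alone and in both of the other matchings. So the walk reaches
  another vertex of degree three by its $M_i$-edge, after an odd
  number of steps. Thus $H$ is a bi-subdivision of a cubic graph $J$,
  and the $M_i$ correspond to perfect matchings $N_i$ that partition
  $E(J)$.

  Suppose that $J$ has a fourth perfect matching $N$, which agrees at
  $v$ with $N_1$, say. Replace $M_1\cap E(H)$ by the perfect matching
  of $H$ that $N$ yields. This keeps $e_1$, and it removes from the
  union the end edges of the paths that replace edges of $N_1-N$, a
  contradiction. So $J$ has just three perfect matchings. In
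  particular, $N_1\cup N_2$ is a Hamilton cycle $Q$, since otherwise
  switching on one of its cycles gives a fourth. The edges of $N_3$
  are the chords of $Q$.

  If the ends of some chord divide $Q$ into odd arcs, then this chord
  extends by edges of $Q$ to a perfect matching. That matching must be
  $N_3$, and so $J=\Theta$. Otherwise every chord divides $Q$ into
  even arcs. Take a chord $ab$ with a shortest such arc $A$, let $c$
  be the neighbour of $a$ on $A$, and let $cd$ be the chord at $c$. By
  minimality $d$ is not on $A$, so $a,c,b,d$ divide $Q$ into four odd
  arcs. Now $\{ab,cd\}$ extends by edges of $Q$ to a perfect matching.
  It must again be $N_3$, and so $J=K_4$.
\end{proof}

To {\em truncate} a vertex of degree three is to replace it by a
triangle, each vertex of which receives one of the three edges. A {\em
truncation} of a cubic graph is obtained by truncating one vertex.

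\begin{lem}\label{lem:lift}
  Let $\partial(X)$ be a separating cut of $G$, and let a cubic graph
  $J$ be a conformal minor of $G/X$. Then $J$ or a truncation of $J$
  is a conformal minor of $G$. If $G/\overline{X}$ is bipartite, then
  $J$ itself is.
\end{lem}
\begin{proof}
  Let $H$ be a conformal bi-subdivision of $J$ in $G/X$, and let $x$
  be the vertex to which $X$ is shrunk. If $x\notin V(H)$, take a
  perfect matching of $G/X-V(H)$ and extend its edge at $x$ to a
  perfect matching of $G/\overline{X}$. This shows that $H$ is
  conformal in $G$.

  Otherwise $H$ has two or three edges at $x$. In $G/\overline{X}$
  these edges lie in a conformal subgraph $H'$, chosen as follows. For
  two edges, $H'$ is the even cycle through them in the union of two
  perfect matchings, one containing each edge. For three edges, $H'$
  is given by Lemma~\ref{lem:three}. The subgraph of $G$ formed by
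  $E(H)\cup E(H')$ is conformal. Two odd paths that overlap in one end
  edge form an odd path. So this subgraph is a bi-subdivision of a
  truncation of $J$ if $H'$ is a bi-subdivision of $K_4$, and it is a
  bi-subdivision of $J$ in the other cases. The former case cannot
  occur when $G/\overline{X}$ is bipartite.
\end{proof}

\begin{lem}\label{lem:truncate}
  Each truncation of a basic brick has a basic brick as a conformal
  minor.
\end{lem}
\begin{proof}
  Truncating a vertex of $\prism$ gives the bicorn, and truncating
  vertex $3$ or $4$ of the bicorn gives the tricorn. In every other
  case the truncated vertex is, up to symmetry, a branch vertex of one
  of these conformal bi-subdivisions of $K_4$:
  \begin{center}
    \begin{tabular}{l|l}
      subgraph & branch vertices\\ \hline
      the bicorn without the edges $34$, $56$ & $0,1,2,7$\\
      the tricorn without the adjacent vertices $6$, $8$ & $0,1,2,3$\\
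      $\pete$ without the edges $38$, $49$, $57$ & $0,1,2,6$
    \end{tabular}
  \end{center}
  Truncating a branch vertex turns such a subgraph into a conformal
  bi-subdivision of $\prism$.
\end{proof}

\subsection{Two Odd Cycles Joined by a Perfect Matching}

\begin{lem}\label{lem:cycles}
  Let $G$ consist of two disjoint cycles $Q_1$ and $Q_2$ of odd length
  $k$ and a perfect matching $C$ between them. If no other perfect
  matching has more than one edge in $C$, then $G$ is $\prism$ or
  $\pete$.
\end{lem}
\begin{proof}
  If $k=3$ then $G=\prism$, so let $k\ge5$. Write
  $Q_2=v_0v_1\ldots v_{k-1}$, with indices modulo $k$, and let
  $u_iv_i$ be the edges of $C$. Take any edge $u_iu_j$ of $Q_1$ and
  put $G':=G-\{u_i,v_i,u_j,v_j\}$. By hypothesis, the remaining edges
  of $C$ form the only perfect matching of $G'$. By
  Theorem~\ref{thm:kotzig}, one of them, $u_lv_l$, lies in no cycle of
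  $G'$. As $Q_1-u_i-u_j$ is connected, this forces both neighbours of
  $v_l$ on $Q_2$ to have been deleted. Thus $\{i,j\}=\{l-1,l+1\}$.

  It follows that the neighbours of each $u_i$ on $Q_1$ are $u_{i-2}$
  and $u_{i+2}$. The same argument, applied to the edge $v_0v_1$ of
  $Q_2$, shows that $u_0$ and $u_1$ are the two neighbours of some
  vertex on $Q_1$. Hence $4\equiv\pm1\pmod k$. So $k=5$ and $G=\pete$.
\end{proof}

\section{Conformal Minors of Nonsolid Graphs}

\begin{thm}[{\sc Main Theorem} \cite{lckm}]\label{thm:main}
  If a matching covered graph is not solid, then $\prism$, the bicorn,
  the tricorn or the Petersen graph is a conformal minor of it.
\end{thm}
\begin{proof}
  Let $G$ be a counterexample with as few edges as possible, and let
  $P:=P(G)$. Then:
  \begin{itemize}
  \item[(a)] every proper conformal matching covered subgraph of $G$
    is solid;
  \item[(b)] both contractions of every nontrivial separating cut of
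    $G$ are solid.
  \end{itemize}
  Indeed, these graphs have fewer edges than $G$, so a nonsolid one
  would have a basic brick as a conformal minor. Then so would $G$, by
  transitivity and, in case (b), Lemmas~\ref{lem:lift}
  and~\ref{lem:truncate}.

  Fix a cut $C=\partial(X)$ and a vector $z$ as in
  Lemma~\ref{lem:facet}(ii). As $C$ is not tight, it is nontrivial,
  and $G$ has at least six vertices.

  \begin{lem}\label{lem:brick}
    The graph $G$ has no nontrivial tight cut, and its minimum degree
    is at least three.
  \end{lem}
  \begin{proof}
    If $D$ is a nontrivial tight cut then $P_D=P$, so $P^+=P$ by (b)
    and Lemma~\ref{lem:glue}. But $z\in P^+-P$. A matching covered
    graph with more than two vertices has no vertex with only one
    neighbour. If $v$ had exactly two neighbours $a$ and $b$, then
    $\partial(\{a,v,b\})$ would be a nontrivial tight cut.
  \end{proof}

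  \begin{lem}\label{lem:slice}
    Every fractional perfect matching $w$ with $w(C)=1$ lies in $P_C$.
  \end{lem}
  \begin{proof}
    The average $p$ of the incidence vectors of all perfect matchings
    is positive, and by Lemma~\ref{lem:brick} it satisfies $p(D)>1$
    for every nontrivial cut $D$. By Theorem~\ref{thm:edmonds}, every
    solution of the degree equations close enough to $p$ lies in $P$.
    So these equations define the affine hull of $P$. Together with
    $w(C)=1$, they define the affine hull of the facet $P_C$. Thus
    $w\in P_C^+$, and $P_C^+=P_C$ by (b) and Lemma~\ref{lem:glue}.
  \end{proof}

  \begin{lem}[Averaging Lemma]\label{lem:key}
    Let $M$ be a perfect matching with more than one edge in $C$, and
    let $S$ be an extreme factor with no edge in $C$. Then $S$ is
    $2$-regular and $E(S)=E(G)-M$.
  \end{lem}
  \begin{proof}
    Let $k:=|M\cap C|$. The vector
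    \[
      w:=\frac1k\,\chi^M+\frac{k-1}{k}\,y^S
    \]
    is a fractional perfect matching with $w(C)=1$, so it lies in
    $P_C$. Its support is the edge set of the spanning subgraph
    $G':=S\cup M$. Hence $E(G')$ is a union of perfect matchings that
    each have exactly one edge in $C$.

    Some component $H$ of $G'$ has an odd number of vertices in $X$.
    Each of those matchings must have its edge of $C$ in $H$, so $H$
    contains all of $C\cap E(G')$. Thus $H$ is a conformal matching
    covered subgraph of $G$, the cut $C\cap E(H)$ is separating in
    $H$, and the perfect matching $M\cap E(H)$ has $k>1$ edges in this
    cut. So $H$ is nonsolid, and (a) gives $G=H=S\cup M$. Every vertex
    has degree at least three in $G$, degree one in $M$, and degree at
    most two in $S$. The lemma follows.
  \end{proof}

  A matching $M$ as in the lemma exists because $C$ is not tight. A
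  factor $S$ as in the lemma exists too. For $z$ is a fractional
  perfect matching with $z(C)<1$, so Theorem~\ref{thm:balinski} gives
  an extreme factor $S$ with $y^S(C)<1$. Every cycle has an even
  number of edges in $C$, so $y^S(C)$ is an integer and must be zero.

  Fix $M$ and $S$. By Lemma~\ref{lem:key}, the components of $S$ are
  odd cycles, and $M=E(G)-E(S)$ is the only perfect matching with more
  than one edge in $C$. In particular $C\subseteq M$.

  Suppose that there is an edge $e\in M-C$. If $e$ joins two cycles of
  $S$, replace them by $e$ and perfect matchings of the two paths that
  remain when its ends are deleted. If $e$ has both ends on one cycle
  of $S$, replace that cycle by the odd cycle formed by $e$ and the
  even arc between its ends, together with a perfect matching of the
  interior of the odd arc. Either way we obtain an extreme factor that
  avoids $C$ and contains an edge of $M$, contrary to
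  Lemma~\ref{lem:key}. Therefore $M=C$.

  Since $C$ is separating, some perfect matching has just one edge in
  $C$. Each of the odd cycles of $S=G-C$ contains an end of that edge,
  so there is exactly one in each shore. By Lemma~\ref{lem:cycles},
  $G$ is $\prism$ or $\pete$, and hence is not a counterexample.
\end{proof}

\section{Solid Bricks and $\prism$-free Bricks}

A graph is {\em $\prism$-free} if $\prism$ is not a conformal minor of
it. In~\cite[Theorem~3.7]{lckm} the Main Theorem is combined with a
theorem of Norine and Thomas to show that solidity and
$\prism$-freeness coincide for simple nonplanar bricks other than
$\pete$. For completeness we give that deduction, and we supply the
finite check that is omitted there. Nothing in this section is used in
the proof of Theorem~\ref{thm:main}.

\subsection{The Theorem of Norine and Thomas}

Let $v$ be a vertex of degree two in a matching covered graph, with
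distinct neighbours $a$ and $b$. Then $a$ and $b$ are nonadjacent. To
{\em bi-contract} $v$ is to shrink $\{a,v,b\}$ to a vertex. This gives
one contraction of a tight cut whose other contraction is bipartite.
We need the following case of the splitter theorem of~\cite{noth07},
in the formulation of~\cite[Theorem~3.6]{lckm}. The other exceptional
graphs of that theorem are planar.

\begin{thm}[Norine and Thomas]\label{thm:nt}
  Let $G$ be a simple nonplanar brick that is neither $\pete$ nor a
  M\"obius ladder. Let $J$ be a simple brick, other than $K_4$ and
  $\prism$, that is a conformal minor of $G$. Then there are simple
  bricks $J=G_1,G_2,\ldots,G_r=G$ such that each $G_i$ with $i>1$ has
  an edge $e_i$ for which $G_i-e_i$ is matching covered and reduces to
  $G_{i-1}$ by zero or more bi-contractions.
\end{thm}

\subsection{Deduction of the Equivalence}

\begin{lem}\label{lem:edge}
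  If $J$ is the bicorn, the tricorn or $\pete$, and $e$ joins two
  nonadjacent vertices of $J$, then $\prism$ is a conformal minor of
  $J+e$.
\end{lem}
\begin{proof}
  The table lists every choice of $e$ up to symmetry. Each row gives
  two disjoint odd cycles and three disjoint odd paths that join three
  consecutive vertices of one cycle to three consecutive vertices of
  the other.
  \begin{center}
    \begin{tabular}{l|c|l|l}
      $J$ & $e$ & cycles & paths\\ \hline
      bicorn  & $03$ & $013,\ 567$     & $07,\ 35,\ 1246$\\
              & $05$ & $012,\ 35764$   & $05,\ 13,\ 24$\\
              & $14$ & $134,\ 567$     & $35,\ 46,\ 1207$\\
              & $15$ & $135,\ 02467$   & $12,\ 34,\ 56$\\
              & $16$ & $012,\ 35764$   & $07,\ 16,\ 24$\\ \hline
      tricorn & $02$ & $012,\ 789$     & $07,\ 29,\ 135468$\\
              & $14$ & $123,\ 456$     & $14,\ 35,\ 2986$\\
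              & $15$ & $135,\ 04687$   & $10,\ 54,\ 3297$\\
              & $16$ & $123,\ 456$     & $16,\ 35,\ 298704$\\
              & $25$ & $235,\ 789$     & $29,\ 3107,\ 5468$\\
              & $26$ & $789,\ 26531$   & $92,\ 86,\ 7045$\\ \hline
      $\pete$ & $07$ & $01234,\ 57968$ & $07,\ 16,\ 49$
    \end{tabular}
  \end{center}
  These bi-subdivisions of $\prism$ are spanning, except for the
  tricorn with $e=14$, where the edge $07$ matches the two vertices
  left over.
\end{proof}

\begin{thm}[\cite{lckm}]
  Let $G\ne\pete$ be a simple nonplanar brick. Then $G$ is solid if
  and only if it is $\prism$-free.
\end{thm}
\begin{proof}
  Suppose that $G$ has a conformal bi-subdivision $H$ of $\prism$. The
  cut around one subdivided triangle is separating but not tight in
  $H$. By Lemma~\ref{lem:facet}(ii), some $z\in P(H)^+$ has value less
  than one on a cut $\partial(Y)$ of $H$. Extend $z$ by ones on a
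  perfect matching of $G-V(H)$ and by zeros elsewhere. The result lies
  in $P(G)^+$ and has the same value on the cut $\partial(Y)$ of $G$,
  so it is not in $P(G)$. By Lemma~\ref{lem:facet}(i), $G$ is
  nonsolid.

  Conversely, let $G$ be nonsolid. By Theorem~\ref{thm:main}, some
  basic brick $J$ is a conformal minor of $G$, and we may assume that
  $J\ne\prism$. Like $J$, the graph $G$ has two disjoint odd cycles.
  A M\"obius ladder does not: it embeds in the projective plane with
  all faces even, so its odd cycles are noncontractible and any two of
  them meet. Thus Theorem~\ref{thm:nt} applies. The bicorn and the
  tricorn are planar, so $G\ne J$ and $r\ge2$.

  Only the ends of $e_2$ can have degree two in $G_2-e_2$, and they
  are nonadjacent there. So each bi-contraction on the way to $J$
  would create a vertex of degree at least four. As $J$ is cubic,
  there is none, and $G_2=J+e_2$. By Lemma~\ref{lem:edge}, $\prism$ is
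  a conformal minor of $G_2$. The last assertion of
  Lemma~\ref{lem:lift} carries it from $G_{i-1}$ to $G_i-e_i$, and
  hence to $G_i$, for $i=3,\ldots,r$.
\end{proof}

\end{document}
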